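\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,array,longtable}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathsf{e}}
\newcommand{\od}{\mathsf{o}}
\newcommand{\bu}{{\bullet}}
\newcommand{\any}{{\ast}}
\newcommand{\ed}[1]{\mathrel{\overset{#1}{\rule[.5ex]{1.8em}{.4pt}}}}
\newcommand{\edg}{\mathrel{\rule[.5ex]{1.1em}{.4pt}}}
\newcommand{\tri}[2]{\mathrel{\overset{#1,\,#2}{\triangle}}}
\newcommand{\sub}[1]{\langle #1\rangle}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ufo}{\mathfrak{ufo}}
\newcommand{\el}{\mathfrak{el}}
\newcommand{\wk}{\mathfrak{wk}}

\title{A short proof of the classification of\\ arithmetic root systems of rank at least four}
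\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arithmetic root systems are the finite root systems of Nichols algebras of
diagonal type. Heckenberger classified them in characteristic zero. In this paper
his classification in rank at least four, including the Weyl equivalence
classes, is deduced from the results in rank at most three by one argument for
all ranks. Apart from the Cartan types $D$ and $E$, every class contains a
diagram which consists of two simple chains joined at a vertex. Splitting the
chains into blocks gives the obstructions which determine the list. Finiteness
is reduced to that of ordinary Weyl groups. No computer is used.
\end{abstract}

\section{Introduction}

A Nichols algebra of diagonal type is given by a bicharacter on $\Z^d$. The
degrees of its Poincar\'e--Birkhoff--Witt generators form a root system, with a
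groupoid of reflections in place of the Weyl group \cite{H1}. The finite root
systems which arise in this way are called arithmetic. They are basic for the
study of pointed Hopf algebras over abelian groups \cite{AS}, \cite{AA}, and they
correspond to the Nichols algebras of diagonal type with finite
Gelfand--Kirillov dimension \cite{AG}.

Heckenberger classified arithmetic root systems in three stages: rank two in
\cite{H2}, rank three in \cite{H3}, and all higher ranks in \cite{H4}. In the
last paper rank four is settled by a long analysis of the possible positions of
the vertex labels $-1$. Higher ranks are then reached by induction, prolonging
the diagrams of rank four row by row. Finiteness is certified by explicit
products of up to 45 reflections.

Later Cuntz and Heckenberger classified all finite Weyl groupoids, with a
computer enumeration up to rank eight \cite{CH}. Their list opens a second route
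to arithmetic root systems, which was followed in positive characteristic by Wang
\cite{W} and by Lei, Yuan, Qian and Wang \cite{LYQW}. Heckenberger and Vendramin
\cite{HV} used the classification of finite Weyl groupoids of rank three to show
that some Cartan matrix of every finite Weyl groupoid is of finite type. None of
these results is needed below.

This paper gives a short proof of the two main theorems of \cite{H4}, which are
combined in Theorem~\ref{t-main}. It rests on three observations. First, there is
a normal form valid in every rank. Unless a diagram is of Cartan type $D$ or $E$,
it is Weyl equivalent to a path in which at most one vertex is not of super type
$A$ (Propositions~\ref{p-path} and~\ref{p-normal}). Second, the two chains which
meet at this vertex can be split into blocks, and every splitting yields another
arithmetic root system (Lemma~\ref{l-blocks}). A few splittings determine all
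normal forms, so that there is neither a separate classification in rank four nor
an induction on the rank. Third, finiteness follows from the presence of an
ordinary finite Weyl group of full rank (Proposition~\ref{p-finite}). In each
exceptional case its generators are found within three reflections of one
diagram.

Several ideas are taken from earlier work. Subsystems spanned by sums of simple
roots, simple chains, and the reduction to paths come from \cite{H3} and
\cite{H4}. In particular, the statements of Section~\ref{s-graph} and the first
claim of Lemma~\ref{l-inner} are essentially in \cite{H4}; they are proved here
without knowledge of rank four. Cartan roots are due to Angiono \cite{An}, and
their types were computed from the classification in \cite{AAR}. They are used
here much as principal roots are used for Lie superalgebras by Hoyt and Serganova
\cite{HoS}. The coordinates for the infinite series are the usual ones for
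classical Lie superalgebras, compare \cite{AAY}.

The quoted results are (F1)--(F3) in Section~\ref{s-finite} and the facts on
ranks two and three in Lemma~\ref{l-low}. The proof in \cite{H4} starts from the
same material. No result of \cite{H4} itself is used. Throughout, $k$ is a field
of characteristic zero, $R_n$ is the set of primitive $n$th roots of unity in
$k$, and $\zeta$ denotes an element of $R_3$.

\section{On Cartan roots and finiteness}
\label{s-finite}

Let $\chi$ be a bicharacter on $\Z^d$ with values in $k^*$, and let
$E=\{\al_1,\dots,\al_d\}$ be a basis of $\Z^d$. Put $Q(x)=\chi(x,x)$ and
$B(x,y)=\chi(x,y)\chi(y,x)$, so that $Q(x+y)=Q(x)B(x,y)Q(y)$. The
\emph{(generalized Dynkin) diagram} of vectors $f_1,\dots,f_n$ has vertices
$1,\dots,n$ with labels $q_i=Q(f_i)$. Two vertices $i,j$ are joined by an edge
with label $b_{ij}=B(f_i,f_j)$ if $b_{ij}\ne1$.

Suppose that the $f_i$ form a basis. For $j\ne i$ let $m_{ij}$ be the least
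$m\ge0$ such that $q_i^mb_{ij}=1$ or $q_i^{m+1}=1\ne q_i$. If these numbers exist
for all $j\ne i$, the \emph{reflection at $i$} replaces $f_i$ by $-f_i$ and $f_j$
by $f_j+m_{ij}f_i$. This operation is an involution. Two cases occur constantly.
\begin{itemize}
\item If each $b_{ij}$ is of the form $q_i^{-m}$ with $m\ge0$, then $i$ is a
\emph{Cartan vertex}. The reflection preserves $Q$ and leaves the diagram
unchanged.
\item If $q_i=-1$, then for distinct neighbors $j,l$ of $i$ the labels change by
\begin{equation}\label{e-odd}
q_j\mapsto -q_jb_{ij},\qquad b_{ij}\mapsto b_{ij}^{-1},\qquad
b_{jl}\mapsto b_{jl}b_{ij}b_{il},
\end{equation}
and all other labels stay the same.
\end{itemize}

A \emph{base} is a basis obtained from $E$ by successive reflections. The union
$\Delta$ of all bases is the set of \emph{roots}. The diagram $D$ of $E$ is
\emph{full} if all reflections of all bases are defined. It is
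\emph{arithmetic} if moreover $\Delta$ is finite, and then $(\Delta,\chi,E)$ is an
arithmetic root system. These notions depend only on $D$. Twist equivalence of
arithmetic root systems means isomorphism of their diagrams. Weyl equivalence,
called \emph{equivalence} below, is generated by isomorphisms and reflections.

The following general facts will be used.
\begin{itemize}
\item[(F1)] If $D$ is full, then with respect to any base the coefficients of a
root are all nonnegative or all nonpositive (\cite{H1}, see also
\cite[Theorem~6.11]{HS}). Positivity refers to $E$ unless another base is named.
\item[(F2)] Let $D$ be arithmetic. For each edge $ij$ the vector $\al_i+\al_j$ is
a root. For each subspace $H\subset\mathbb R^d$ the set $\Delta\cap H$ is an
arithmetic root system with respect to the restriction of $\chi$, and it has a
base of positive roots. Every positive root in $H$ is a sum of members of this
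base \cite[Lemma~2, Proposition~4]{H3}.
\item[(F3)] If $D$ is of \emph{Cartan type}, that is, all its vertices are Cartan
vertices, then $D$ is arithmetic if and only if the Cartan matrix with
off-diagonal entries $-m_{ij}$ is of finite type \cite{H1},
\cite[Theorem~3]{H3}.
\end{itemize}

A \emph{Cartan root} is a member $\gamma$ of a base whose vertex is a Cartan
vertex. The reflection there has the form $s_\gamma(x)=x-\gamma^\vee(x)\gamma$
with a linear form $\gamma^\vee$.

\begin{prop}\label{p-finite}
Let $D$ be full of rank $d$. Suppose that $\gamma_1,\dots,\gamma_d$ are Cartan
roots such that $(\gamma_i^\vee(\gamma_j))$ is a Cartan matrix of finite type.
Then $D$ is arithmetic.
\end{prop}

\begin{proof}
Roots are primitive vectors. By (F1) the reflection at $f_i$ therefore changes
the sign of no root other than $\pm f_i$. So only finitely many positive roots
are negative with respect to a given base.

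Each $s_{\gamma_i}$ preserves $Q$ and maps some base to a base, hence it permutes
the bases. The $\gamma_i$ are linearly independent. So the $s_{\gamma_i}$ generate
a finite Weyl group $G$ which fixes no nonzero vector. For a positive root $\beta$
one gets $\sum_{g\in G}g^{-1}\beta=0$. Thus $\beta$ is negative with respect to one
of the finitely many bases $g(E)$.
\end{proof}

\section{Arithmetic root systems of rank at most three}

A path with vertex labels $a,b,c$ and edge labels $r,s$ is written
$a\ed{r}b\ed{s}c$. The symbol $\bu$ denotes a vertex with label $-1$, and $\any$
denotes an unspecified entry. The label of an edge may be omitted if it is inverse
to each label written out at its ends. Thus $q\edg q\edg\bu\edg r$ has the edge
labels $q^{-1},q^{-1},r^{-1}$.

\begin{defin}
In a tree, a leaf with label $a$ and edge label $r$ is \emph{regular} if $a=-1$
or $ar=1$. A vertex of degree two with label $b$ and edge labels $r,s$ has
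\emph{defect} $rb^2s$, and it is \emph{regular} if the defect is $1$. The other
vertices of degree one or two are \emph{singular}.
\end{defin}

\begin{lemma}[\cite{H3}]\label{l-low}
Connected arithmetic diagrams of rank two and three have the following
properties.
\begin{enumerate}
\item[(a)] If $a\ed{r}b$ satisfies $arb=-1$, then $(a,b)$ is $(-1,r^{-1})$ or
$(r^{-1},-1)$.
\item[(b)] In a triangle the product of the edge labels is $1$, and some vertex
has label $-1$. If there is only one such vertex, then its edges have labels
$r=\zeta$ and $s=\pm\zeta$, and they lead to vertices with labels $r^{-1}$ and
$s^{-1}$, respectively. In particular the three edge labels then have the same
square.
\item[(c)] If the middle vertex of $a\ed{r}b\ed{s}c$ is regular, then $b=-1$ or
$r=s=b^{-1}$.
\item[(d)] Let the last vertex of $a\ed{r}b\ed{s}c$ be singular. Then the first
vertex is regular. If the middle vertex is regular, then $c^2s=1$, or
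$c=-s\in R_3$, or the path is one of
\[
P_1:\ (-\zeta)\edg(-\zeta)\ed{-\zeta^{-1}}\zeta,\qquad\qquad
P_2:\ \eta\edg\eta\ed{\eta^{-1}}\eta^{-3}.
\]
If the middle vertex is singular, then the path is one of
\begin{align*}
P_1'&:\ (-\zeta)\edg\bu\ed{-1}\zeta,&
P_2'&:\ \eta\ed{\eta^{-1}}\eta^{-4}\ed{\eta^4}\eta^{-3},\\
P_3&:\ p^3\edg\bu\ed{p^2}(-p^{-1}),&
P_4&:\ \bu\ed{-1}\bu\ed{-\zeta}\zeta.
\end{align*}
Here $\eta\in R_9$ and $p^2,p^3\ne1$. The reflection at the last vertex exchanges
$P_1$ with $P_1'$ and $P_2$ with $P_2'$.
\item[(e)] Up to reversal and reflections at the ends, a path with regular ends
and singular middle vertex is one of
\[
\begin{array}{ll}
q\edg\bu\edg r;&\\[2pt]
q\edg\bu\ed{r^{-1}}\bu&\text{with $r\ne-1$, where $q\in\{r^{-2},r^{-3}\}$,
or $r\in R_3$ and $q\in\{-1,-r^{-1}\}$};\\[2pt]
\bu\ed{\zeta}\bu\ed{\pm\zeta}\bu;&\\[2pt]
q\edg q\ed{q^{-2}}q^2;&\\[2pt]
q\edg q\ed{q^{-2}}\bu&\text{with }q\in R_3\cup R_6.
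\end{array}
\]
\item[(f)] In a path of rank three with regular ends, suitable reflections at the
ends make the middle label equal to $-1$ or inverse to an edge label.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Proposition~9(i)]{H3} the diagram $a\ed{r}b$ has a regular vertex or
satisfies $ar^2b=-1$. This gives (a). Parts (b)--(e) regroup the list of rank three
\cite[Theorem~12, Table~2]{H3}. The triangles with only one label $-1$ are in
rows 15 and 17, and rows 1, 4, 8 have no singular vertex. In (d), the case
$c^2s=1$ comes from rows 2, 5, the case $c=-s$ from rows 12, 14, and the paths with
indices $1,2,3,4$ from rows 16, 18, 7, 17. The five lines of (e) come from rows
9--11, rows 6, 7, 16, 17, rows 15, 17, row 3, and row 13. Part (f) follows from
(c) and (e).
\end{proof}

\section{Reduction to paths}
\label{s-graph}

In this section and the next $D$ is a connected arithmetic diagram.

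\begin{lemma}\label{l-sub}
Let $\beta_1,\dots,\beta_n$ be distinct positive roots in a subspace $H$, none of
which is a sum of two or more positive roots in $H$. Then they are linearly
independent and their diagram is arithmetic.
\end{lemma}

\begin{proof}
Replace $H$ by their span. They belong to the base given by (F2), and hence they
form this base.
\end{proof}

In particular, subdiagrams are arithmetic, and every root has connected support.
The main application is the following. Choose edges of $D$ which form a bipartite
graph, and choose some vertices outside this graph. Lemma~\ref{l-sub} applies to
the roots $\al_i+\al_j$ of the chosen edges together with the roots $\al_l$ of the
chosen vertices. Indeed, take for $H$ the kernel of the linear form which is $1$
and $-1$ on the two classes of the bipartition and $0$ on the other $\al_l$. The
resulting arithmetic diagram is denoted by a list: for example, $\sub{12,23,4}$
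is the diagram of $\al_1+\al_2$, $\al_2+\al_3$, $\al_4$.

Choosing one edge and all remaining vertices is called \emph{contraction} of the
edge. By Lemma~\ref{l-low}(b) the new vertex is joined to all neighbors of the two
old ones.

\begin{lemma}\label{l-cycle}
The diagram $D$ has no cycle of length at least four, with or without chords, and
no vertex of degree at least four.
\end{lemma}

\begin{proof}
Contract a long cycle to a cycle $1,2,3,4$. The four vectors of
$\sub{12,23,34,41}$ are linearly dependent, contrary to Lemma~\ref{l-sub}. If a
vertex $0$ has neighbors $1,2,3,4$, then $\sub{01,02,3,4}$ contains the cycle
$01,3,02,4$.
\end{proof}

\begin{lemma}\label{l-triangle}
Suppose that the vertices $1,2,3$ form a triangle.
\begin{enumerate}
\item[(i)] If $1$ has a further neighbor $1'$, then one of the paths $1',1,2$ and
$1',1,3$ has a regular middle vertex. In particular $q_1=-1$ or $q_1b_{11'}=1$.
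\item[(ii)] Some vertex of the triangle has label $-1$ and degree two.
\item[(iii)] The reflection at such a vertex turns $D$ into a path.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $i'$ for the neighbor of $i$ outside the triangle, if there is one. By
Lemma~\ref{l-cycle} these neighbors are distinct, and there are no further edges
among the vertices $i$ and $i'$.

(i) The three values of $B$ in $\sub{1'1,12,3}$ are
$\delta=b_{11'}q_1^2b_{12}$, $b_{13}$ and $b_{12}^{-1}$. If $\delta\ne1$, their
product $b_{11'}q_1^2b_{13}$ is $1$ by Lemma~\ref{l-low}(b).

(ii) If $1',2',3'$ all exist, then $3$ has degree four in
$\sub{1'1,12,22',3,3'}$. If only $1'$ and $2'$ exist, then $\sub{1'1,13,32,22'}$
contains the path $32,\,1'1,\,22',\,13$. The value of $B$ on the two ends of this
path is $q_3^2$. Hence $q_3=-1$ by Lemma~\ref{l-cycle}. If no $i'$ exists, use
Lemma~\ref{l-low}(b).

Finally suppose that only $1'$ exists and that $q_2,q_3\ne-1$. Then $q_1=-1$. Let
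$r,s$ be as in Lemma~\ref{l-low}(b), and put $t=rs=\pm\zeta^2$ and $b=b_{11'}$. The
diagram $\sub{1',1,23}$ is $\any\ed{b}\bu\ed{t}t^{-2}$, so Lemma~\ref{l-low}(d)
gives $b\in\{t^{-1},-1\}$. But (i) gives $b\in\{r^{-1},s^{-1}\}$, a contradiction.

(iii) A vertex of degree three outside the triangle could be contracted onto the
triangle along a shortest path, giving a vertex of degree four. So $D$ is a
triangle with paths attached. By \eqref{e-odd} the reflection removes the opposite
edge and creates no new one.
\end{proof}

\begin{lemma}\label{l-claw}
Let a vertex with label $b$ have three pairwise nonadjacent neighbors. Then the
labels of its edges agree up to inversion. If $b\ne-1$, then at least two of them
are equal to $b^{-1}$.
\end{lemma}

\begin{proof}
Call the vertex $0$ and its neighbors $1,2,3$. Put $r_i=b_{0i}$ and
$\delta_{ij}=r_ib^2r_j$. Lemma~\ref{l-low}(b) for $\sub{0i,0j,l}$ gives
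$\delta_{ij}\in\{1,r_l^{-2}\}$ whenever $\{i,j,l\}=\{1,2,3\}$. If $\delta_{12}=1$,
then $r_3/r_2=\delta_{13}\in\{1,r_2^{-2}\}$, and the claim follows from
Lemma~\ref{l-low}(c).

Suppose that no $\delta_{ij}$ is $1$. Then all $r_i$ have the same value $r$, and
$b^2=r^{-4}$. The diagram $\sub{01,02,03}$ is a triangle with edge labels $r^{-2}$.
Hence $b^2=r^2\in R_3$, and $q_irb=-1$ for some $i$. Now Lemma~\ref{l-low}(a) gives
$b^2\in\{1,r^{-2}\}$, which is impossible.
\end{proof}

\begin{prop}\label{p-path}
The diagram $D$ is equivalent to a path, or it is of Cartan type $D_d$, $E_6$,
$E_7$ or $E_8$.
\end{prop}

\begin{proof}
By Lemmas~\ref{l-cycle} and~\ref{l-triangle} one may assume that $D$ is a tree
with a vertex $0$ of degree three. This vertex is unique, since two could be
contracted to one of degree four. Let $b$ be its label.

Every vertex $v$ of degree two is regular. To see this, contract until $v$ is
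adjacent to $0$. Let $v'$ be the other neighbor of $v$, and let $y,z$ be the other
neighbors of $0$. If $v$ were singular, then $\sub{v'v,v0,0y,z}$ would contain the
cycle $v'v,v0,z,0y$. By Lemmas~\ref{l-low}(c) and~\ref{l-claw}, all edge labels of
$D$ therefore lie in one set $\{q,q^{-1}\}$.

Suppose that $q\ne-1$ and that some vertex has label $-1$. Let $v$ be one nearest
to $0$. If $v=0$, the reflection at $v$ creates a triangle, because two of its
edges have the same label. Then Lemma~\ref{l-triangle} applies. If $v\ne0$, the
reflection at $v$ preserves the tree and gives the next vertex towards $0$ the
label $-1$, so that the argument can be repeated. The only possible exception is
that $v$ is joined to $0$ by an edge with label $b$. But then the reflection gives
$0$ the label $-b^2$ and three edges with label $b^{-1}$, contrary to
Lemma~\ref{l-claw}.

Suppose now that $q=-1$ or that no vertex has label $-1$. Then the label of each
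regular vertex is inverse to its edge labels. The edges at $0$ have labels
$b^{\pm1}$ and the reflection at $0$ is defined, so $0$ is a Cartan vertex too. By
(F3) it remains to exclude a singular leaf. Let $c$ be its label and $s$ its edge
label. After contraction it is adjacent to $0$. With each other neighbor of $0$ it
forms a path $a\ed{r}b\ed{s}c$, where $r=s^{\pm1}$, and $r=s=-1$ if $b=-1$. This is
none of $P_1',P_2',P_3,P_4$. So Lemma~\ref{l-low}(c),(d) give $r=s=b^{-1}$ and
$a=b$. Contracting the edge of the leaf yields $b\ed{b^{-1}}c\ed{b^{-1}}b$ with
$c\notin\{-1,b\}$. This contradicts Lemma~\ref{l-low}(f).
\end{proof}

\section{Reduction to one singular vertex}

Let $D$ be an arithmetic path with vertices $1,\dots,d$, where $d\ge4$. The defect
of an inner vertex $i$ is denoted by $\delta_i$. When a subpath is considered, its
vertices are again numbered from $1$.

\begin{lemma}\label{l-end}
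If the vertex $d$ is singular, then the last three vertices form neither $P_3$
nor $P_4$. After at most one reflection at $d$ all other vertices are regular.
\end{lemma}

\begin{proof}
Let $r$ be the label of the edge between $d-3$ and $d-2$. If $D$ ends with $P_3$,
contraction of the last edge gives $\any\ed{r}p^3\ed{p^{-3}}p$, which is excluded by
Lemma~\ref{l-low}(d). If $D$ ends with $P_4$, contraction of either of the last two
edges gives
\[
\any\ed{r}\bu\ed{-1}\zeta^2\qquad\text{and}\qquad\any\ed{r}\bu\ed{-\zeta}\zeta .
\]
The first path requires $r=-\zeta$ and the second $r\in\{-1,-\zeta^{-1}\}$. This
proves the first claim. By Lemma~\ref{l-low}(d) one may now assume that $d-1$ is
regular. Contracting all inner vertices to one shows that $1$ is regular.

Suppose that some inner vertex is singular. By Lemma~\ref{l-low}(c), contraction
of a singular leaf with a regular neighbor gives a singular leaf. So one obtains a
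path $a\ed{r}b\ed{s}x\ed{t}c$ whose second and fourth vertices are singular and
whose third vertex is regular. Its contraction $a\ed{r}b\ed{s}xtc$ is one of
$P_1',P_2',P_3,P_4$, and in particular $ar=1$. Therefore $\sub{12,23,34}$ is the
path $\any\ed{rb^2s}b\ed{s}xtc$. In the four cases it reads
\[
\any\ed{\zeta^{-1}}\bu\ed{-1}\zeta,\quad
\any\ed{\eta^4}\eta^{-4}\ed{\eta^4}\eta^{-3},\quad
\any\ed{p^{-1}}\bu\ed{p^2}(-p^{-1}),\quad
\any\ed{\zeta}\bu\ed{-\zeta}\zeta.
\]
None of these is allowed by Lemma~\ref{l-low}(d).
\end{proof}

\begin{lemma}\label{l-inner}
Let $i<j$ be singular inner vertices. Then $j=i+1$ and
$\delta_i\delta_jb_{ij}=1$. Moreover $i=2$ or $j=d-1$.
\end{lemma}

\begin{proof}
If $j>i+1$, contraction gives a path of rank five in which $2$ and $4$ are
singular. Then $\sub{12,23,34,45}$ contains the cycle $12,23,45,34$. If $2$ and $3$
are singular in a path of rank four, then $\sub{12,23,34}$ is a triangle with edge
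labels $\delta_2,\delta_3,b_{23}$, and their product is $1$. If $3$ and $4$ are
singular in a path of rank six, then $34$ has degree four in
$\sub{12,23,34,45,56}$.
\end{proof}

Two transformations follow from \eqref{e-odd}. The first consists of the
reflections at $2,1$ and the second of those at $3,2,1$, in this order. The dots
stand for a part of the path which is not changed, including the edge leading to
it.
\begin{align}
r^{-1}\edg\bu\ed{s}c\,\cdots\ &\Rightarrow\
r^{-1}\edg\bu\ed{(rs)^{-1}}crs^2\,\cdots&&(rs\ne1),\label{e-M1}\\
r^{-1}\ed{r}s^{-1}\edg\bu\edg t^{-1}\,\cdots\ &\Rightarrow\
(-rs^{-2})\ed{s/r}\bu\edg r^{-1}\edg r^{-1}\,\cdots&&(rst=1,\ r\ne s).\label{e-M2}
\end{align}

\begin{prop}\label{p-normal}
The path $D$ is equivalent to a path with at most one singular vertex.
\end{prop}

\begin{proof}
By Lemmas~\ref{l-end} and~\ref{l-inner} one may assume that the singular vertices
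are exactly $2$ and $3$. Let $D$ begin with $a\ed{r}b\ed{s}c\ed{t}z$. This subpath
has regular ends, and $\sub{12,23,34}$ is a triangle with vertex labels $arb$,
$bsc$, $ctz$.

If $(a,b)=(r^{-1},-1)$, then \eqref{e-M1} gives the third vertex the defect
$\delta_2\delta_3s=1$, and the proof is finished. Otherwise one can arrange that
$arb\ne-1$. Indeed, if $arb=-1$, then $a=-1$ and $b\ne-1$ by
Lemma~\ref{l-low}(a). The reflection at $1$ then replaces $arb$ by $b$ and
preserves all defects.

Next one shows that $(c,z)=(-1,t^{-1})$. If not, work in the subpath and arrange
in the same way that $ctz\ne-1$. Then $bsc$ is the only label $-1$ of the
triangle. By Lemma~\ref{l-low}(a) and the symmetry of the subpath, assume that
$c=-1$. Then $\delta_3=st$, and $\delta_3^2=s^2$ by Lemma~\ref{l-low}(b). Hence
$t=-1$, $z=-1$ and $ctz=-1$, a contradiction.

If $d=4$, apply \eqref{e-M1} to the reversed path. Let $d\ge5$.
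Lemma~\ref{l-triangle}(ii) for $\sub{12,23,34,5}$ gives $bsc=-1$. Thus $b=s^{-1}$,
$r/s=\delta_2\ne1$ and $rst=\delta_2\delta_3s=1$.

Suppose that $a\ne r^{-1}$, so that $a=-1$ and $r\ne-1$. After the reflection at
$1$ the vertices $12$ and $23$ have the labels $b$ and $r$.
Lemma~\ref{l-triangle}(ii) for $\sub{12,23,34,5}$ now gives $b=-1$, hence $s=-1$
and $rt=-1$. But in $\sub{12,23,34,45}$ the vertex $45$ is joined to $23$ by an edge
with label $t$, so Lemma~\ref{l-triangle}(i) gives $rt=1$.

Therefore $a=r^{-1}$, and \eqref{e-M2} applies. In the new path the vertex $2$ has
defect $s\ne1$ and the vertex $3$ is regular. The vertex $4$ is regular by
Lemma~\ref{l-inner}, and the later ones are unchanged. If the vertex $1$ is
singular, apply Lemma~\ref{l-end} to the reversed path.
\end{proof}

\section{Chains, arms and blocks}
\label{s-arms}

\begin{defin}
Let $q\in k^*\setminus\{1\}$. Consider a word of length $n\ge1$ in the letters
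$\ev$ (even) and $\od$ (odd). Put $p_i=q$ if the $i$th letter is even and
$p_i=q^{-1}$ if it is odd. The \emph{chain} of the word, with parameter $q$, is the
following path with vertices $1,\dots,n-1$. The vertex $i$ has label $p_i$ if the
letters $i$ and $i+1$ agree, and label $-1$ otherwise. The edge between $i-1$ and
$i$ has label $p_i^{-1}$.

The chain is attached as an \emph{arm} to a vertex with \emph{initial label} $x$ as
follows. If $n>1$, this vertex is joined to $n-1$ by an edge with label $p_n^{-1}$.
Its label is $x$ if the last letter is even and $-x/q$ if it is odd.

A word with $m$ even and $m'$ odd letters has \emph{type} $m|m'$, and $m|0$ is
abbreviated to $m$. It is \emph{mixed} if $m,m'>0$ and \emph{pure} otherwise. For
$q=-1$ parity has no effect, and all letters are taken to be even.
\end{defin}

By \eqref{e-odd}, the reflection at the vertex $i$ of a chain or an arm exchanges
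the letters $i$ and $i+1$. So the letters can be reordered at will within an
equivalence class. For types $U,V,W$ define three families of diagrams, each
comprising all orderings of the letters.
\begin{itemize}
\item $K(V,W;q,r)$: a vertex with initial label $-1$ and two arms of types $V,W$
with parameters $q,r$.
\item $S(U,V,W;q)$: a vertex with initial label $q$ and three arms of types $U,V,W$
with parameter $q$.
\item $T(U,V,W)$: a triangle with edge labels $\zeta$, whose vertices have initial
label $-1$ and carry arms of types $U,V,W$ with parameter $\zeta$.
\end{itemize}
Omitted parameters of $K$ and $S$ are equal to $\zeta$. Note that
$K(V,W)=S(0|1,V,W)$. Write $V+\ev$ and $V+\od$ for the types with one more letter.
Then \eqref{e-odd} gives the equivalence
\begin{equation}\label{e-M3}
T(U+\ev,V,W)\ \Leftrightarrow\ S(U+\od,V+\ev,W+\ev).
\end{equation}
Here the displayed letters are the last ones, and $U$ may be empty. The reflection
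is taken at the first vertex of the triangle, or at the center of $S$.

By Lemma~\ref{l-low}(c), an arithmetic path without singular vertices is a chain;
these are the simple chains of \cite{H4}. Likewise, an arithmetic path with exactly
one singular vertex $c$ consists of this vertex, its \emph{center}, and two arms.
Write $\al_i=\eps_i-\eps_{i+1}$, and index the letters of the two arms by
$I=\{1,\dots,c\}$ and $J=\{c+1,\dots,d+1\}$. Then
\begin{equation}\label{e-Q}
Q\Big(\sum_i n_i\eps_i\Big)=\lambda^{\ell^2}\prod_iu_i^{n_i^2},
\qquad \ell=\sum_{i\in I}n_i,
\end{equation}
with $\lambda$ and $u_i$ in an algebraic closure of $k$. Indeed, on an arm with
parameter $u^2$ take $u_i=u$ for even letters and $u_i=-u^{-1}$ for odd ones, and
choose $\lambda$ to give the label of the center. Put $\kappa=\lambda^2$. If the
center is an inner vertex, then $\kappa$ is its defect.

A \emph{block} $[I';J']$ is a pair of nonempty ordered subsets $I'\subset I$ and
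$J'\subset J$. Its path is the diagram of the differences $\eps_i-\eps_j$ of
consecutive members of $I'$ followed by $J'$. It has arms $I'$ and $J'$, and its
center is given by the two members next to the semicolon. Blocks will be specified
by their letters, as in $[\od\ev;\ev]$.

\begin{lemma}\label{l-blocks}
Take pairwise disjoint blocks of an arithmetic path with one singular vertex. Join
the centers of their paths pairwise by edges with label $\kappa$. The resulting
diagram, written as the sum of the blocks, is arithmetic.
\end{lemma}

\begin{proof}
Reorder $I$ and $J$ so that every block carries the induced order. By repeated
contraction, all $\eps_i-\eps_j$ with $i<j$ are positive roots. Let $H$ be spanned
by the differences within the blocks, and let $i<j$ be consecutive in a block.
Suppose that $\eps_i-\eps_j=\al_i+\dots+\al_{j-1}$ is a sum of two or more positive
roots in $H$. Since roots have connected support, one summand is $\eps_i-\eps_l$
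with $i<l<j$. Then $l$ belongs to the block, a contradiction. So
Lemma~\ref{l-sub} applies. By \eqref{e-Q}, the value of $B$ on vertices of different
blocks is $\kappa$ for two centers and $1$ otherwise.
\end{proof}

\section{Connected arithmetic root systems of rank at least four}

The diagrams are listed in Appendix~\ref{a-table}. A \emph{row} always means a row
of that table with fixed values of its parameters.

\begin{prop}\label{p-rows}
Each row is one equivalence class of arithmetic diagrams.
\end{prop}

\begin{proof}
In the rows $A$, $B$, $B'$ the reflections in the chain reorder the letters. In
$B$ and $B'$ the remaining vertex has $m_{d,d-1}=2$, and its reflection leaves the
diagram unchanged. So each of these rows is a class. Its numbers $m_{ij}$ are those
of one Cartan matrix, of type $A_d$ or $B_d$. Hence the bases are the images of $E$
under a finite Weyl group.

For the row $CD$ use \eqref{e-Q} with $\lambda=1$, $u^2=q$ and $d$ letters of type
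$m|m'$. Let $\omega_1,\dots,\omega_d$ be any signed permutation of
$\eps_1,\dots,\eps_d$. Take the vectors $\omega_i-\omega_{i+1}$ for $i<d$, followed
by $2\omega_d$ if its letter is odd and by $\omega_{d-1}+\omega_d$ if it is even.
The diagrams of these systems are exactly those of the row. The reflection at
$i<d$ exchanges $\omega_i$ and $\omega_{i+1}$. In the odd case the reflection at $d$
changes the sign of $\omega_d$. In the even case this change of sign exchanges the
last two vectors, so the reflection at $d$ is already covered. Hence the row is a
class with finitely many bases.

The rows $E$ and $F_4$ are of finite Cartan type. In the nine rows from $\g(3,3)$
on, a vertex outside the arms is a Cartan vertex unless its label is $-1$, and
then its reflection is \eqref{e-M3}. Each of these rows is an orbit of
\eqref{e-M3}. In the other rows every vertex which is not a Cartan vertex has label
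$-1$, except for the vertices $\zeta$ in $\ufo(5)$. The reflection at $\zeta$
exchanges the first diagram of $\ufo(5)$ with the second and the third with the
fifth. Together with this, applying \eqref{e-odd} to the first entry of each row
produces exactly the listed diagrams. Thus every row is a class of full diagrams.

Finiteness of the exceptional rows follows from Proposition~\ref{p-finite}. The
Cartan roots are given in Appendix~\ref{a-roots}.
\end{proof}

\begin{thm}\label{t-main}
Over a field of characteristic zero, a connected generalized Dynkin diagram of rank
$d\ge4$ is arithmetic if and only if it occurs in Appendix~\ref{a-table}. Thus these
diagrams correspond bijectively to the twist equivalence classes of connected
arithmetic root systems of rank at least four. Two such systems are Weyl equivalent
precisely when their diagrams lie in one row for the same values of the parameters.
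\end{thm}

\begin{proof}
By Proposition~\ref{p-rows} it remains to show that a connected arithmetic diagram
$D$ is equivalent to one in the table. The Cartan types $D_d$ and $E_d$ are in the
rows $CD$ and $E$, and chains are in the row $A$. By Propositions~\ref{p-path}
and~\ref{p-normal} one may therefore assume that $D$ is a path with exactly one
singular vertex. In Steps 1--4 this is an inner vertex, so that $|I|,|J|\ge2$,
$|I|+|J|\ge5$ and $\kappa\ne1$. Lemma~\ref{l-blocks} is used throughout.

\medskip
\textit{Step 1. No ordering gives the center the label $-1$.}
Any two letters of $I$ and two of $J$ give a path from the last two lines of
Lemma~\ref{l-low}(e). If both arms are pure, then $D$ is of Cartan type, hence of
type $C_d$ or $F_4$. The former is in the row $CD$ with $m=0$.

Suppose that one arm, say $I$, is mixed. Then $J$ is pure, say even with parameter
$q\in R_3\cup R_6$. The arm $I$ has parameter $q^2$, the center has initial label
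$q$, and $\kappa=q^{-1}$. According as $|J|\ge3$ or $|I|\ge3$, one obtains
\[
[\od;\ev\ev]+[\ev;\ev]:\ \ q\ed{q^{-1}}(-q^{-1})\ed{q^{-1}}q,\qquad
[\any\ev;\ev]+[\od;\ev]:\ \ \any\ed{q^{-2}}q\ed{q^{-1}}(-q^{-1}).
\]
These contradict Lemma~\ref{l-low}(f) and (d), respectively.

\medskip
In Steps 2--4 the diagram $D$ belongs to $K(V,W;q,r)$, where both arms contain an
even letter. Write $V=m|m'$. One has $\kappa=(qr)^{-1}$, and the blocks
$[\ev;\ev]$, $[\od;\ev]$, $[\ev;\od]$, $[\od;\od]$ have the labels
$-1$, $q^{-1}$, $r^{-1}$, $-\kappa$.

\medskip
\textit{Step 2. $|I|,|J|\ge3$.}
In $[\any\ev;\ev\any]+[\any;\any]$ the first center has three edges, with labels
$q^{-1},r^{-1},\kappa$. Since $\kappa\ne1$, Lemma~\ref{l-claw} gives
$q=r=\kappa=\zeta\in R_3$. If both arms were mixed, the center $-\zeta$ in
$[\any\od;\od\any]+[\any;\any]$ would contradict the same lemma. So let $J$ be pure.
Three blocks form a triangle, and four blocks are impossible by
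Lemma~\ref{l-cycle}.

If $I$ is pure too, one may thus assume that $|J|=3$. Lemma~\ref{l-triangle}(ii)
excludes three blocks $[\ev\ev;\ev]$. Hence $m\in\{3,4,5\}$, which gives $\g(2,6)$,
$\g(4,6)$, $\g(8,6)$.

Let $I$ be mixed. By Lemma~\ref{l-triangle}(i) the block $[\od;\ev\ev]$ cannot occur
in a triangle, so $|J|=3$. Lemma~\ref{l-triangle}(ii) excludes every sum of three
blocks of the forms $[\od;\ev]$ and $[\ev\ev;\ev]$. This leaves $V=2|1$, $1|2$,
$3|1$, which gives $\el(5;3)$, $\g(8,3)$, $\g(6,6)$.

\medskip
By symmetry it remains to consider $|J|=2$ and $|I|\ge3$.

\medskip
\textit{Step 3. $J$ is pure.}
If $\kappa=q$, then $r=q^{-2}$ and $D$ is in the row $CD$. Assume that
$\kappa\ne q$.

\textit{Step 3.1. $I$ is pure.}
Apply \eqref{e-M1} from the right and then \eqref{e-M2} to the path of
$[\ev\ev\ev;\ev\ev]$:
\[
q\edg q\edg\bu\edg r\quad\Rightarrow\quad
q\ed{q^{-1}}\kappa\edg\bu\edg r\quad\Rightarrow\quad
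(-\kappa^2/q)\ed{q/\kappa}\bu\edg q\edg q.
\]
In the last path the second vertex is singular. If the first is regular, then
$q=\kappa^2$ or $\kappa=-1$. Otherwise Lemmas~\ref{l-low}(d) and~\ref{l-end} show
that the first three vertices form $P_1'$ reversed, so that $\kappa=\zeta$ and
$q=r=-\zeta$. For $m=3$ these are the rows $F(4)$, $\wk(4)$ and $\ufo(5)$.

If $m\ge4$, then $[\ev\ev;\ev]+[\ev\ev;\ev]$ has two vertices of defect $\kappa/q$,
and Lemma~\ref{l-inner} gives $\kappa^3=q^2$. Of the three cases only $\kappa=-1$
remains, with $q=r\in R_4$. The last claim of that lemma excludes
$[\ev\ev\ev;\ev]+[\ev\ev\ev;\ev]$. Thus $m\in\{4,5\}$, which gives $\ufo(1)$ and
$\ufo(2)$.

\textit{Step 3.2. $I$ is mixed.}
The path $[\any\ev;\ev]+[\od;\ev]$ is $\any\ed{q^{-1}}\bu\ed{\kappa}q^{-1}$, and its
last two vertices are singular. By Lemma~\ref{l-low}(d) it is $P_3$ with $p^2=-1$.
So $\kappa=-1$ and $q=r\in R_4$, and the unspecified letter has to be even. Hence
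$m'=1$. Lemma~\ref{l-end} excludes $[\ev\ev\ev;\ev]+[\od;\ev]$. Thus $V=2|1$, which
gives $\ufo(6)$.

\medskip
\textit{Step 4. $J$ is mixed.} The case $q=r\in R_3$ is left to Step 4.3.

\textit{Step 4.1. $I$ is pure.}
Suppose that $q\ne r^{-2}$. Lemma~\ref{l-low}(d) for $[\ev\ev\ev;\od]$ gives
$r\in R_3$ and $q\in R_6\cup R_9$. Lemma~\ref{l-low}(e) for $[\ev\ev;\ev\od]$ then
gives $q=-r^{-1}$. But now $[\ev\ev;\od]+[\ev;\ev]$ is
$q\ed{q^{-1}}(-q)\ed{-1}\bu$, contrary to Lemma~\ref{l-low}(f).

Thus $q=r^{-2}$ and $\kappa=r$, and one may assume that $r^3\ne1$. For $m=3$ this is
the row $F(4)$. For $m\ge4$ the path $[\ev\ev;\ev]+[\ev\cdots\ev;\od]$, formed with
all letters, is
\[
q\edg\bu\ed{r}r^{-1}\ed{q^{-1}}q\edg\cdots\edg q.
\]
Its second and third vertices have the defects $r^3$ and $r$. So $r^5=1$ by
Lemma~\ref{l-inner}, and \eqref{e-M1} turns the path into $K(m-1,2;q,q)$ with
$q\in R_5$. By Step 3.1 one has $m=4$, which gives $\el(5;5)$.

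\textit{Step 4.2. $I$ is mixed.}
Lemma~\ref{l-low}(e) for $[\od\ev;\ev\od]$ gives $q=r\in R_3$, or $r=-q$ with
$q\in R_3\cup R_6$. In the second case $[\any\ev;\od]+[\od;\ev]$ is
\[
\any\ed{q^{-1}}(-q^{-1})\ed{-q^{-2}}q^{-1}.
\]
If $q\in R_3$, the last two vertices are singular and the middle label is in $R_6$,
contrary to Lemma~\ref{l-low}(d). If $q\in R_6$, the ends are regular. Before and
after reflections at the ends, the middle label is in $R_3$ and the edge labels are
in $R_6$, contrary to Lemma~\ref{l-low}(f).

\textit{Step 4.3. $q=r=\kappa=\zeta$.}
Split $I$ into nonempty parts $I_1,I_2$ of types $V_1,V_2$. In the path
$[I_1;\ev]+[I_2;\od]$ the first center is regular, and the path belongs to
$K(V_1+\od,V_2)$. This excludes the following cases.
\begin{itemize}
\item If $m'\ge2$ and $|I|\ge4$, take $V_1=0|1$. Then $K(0|2,V_2)$ has a mixed arm
and its center never has label $-1$, contrary to Step 1.
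\item If $m'=1$ and $m\ge4$, or if $m'=0$ and $m\ge6$, take $V_1=2$. Then
$K(2|1,V_2)$ contradicts Step 2.
\end{itemize}
There remain $V=3,\ 4,\ 5,\ 2|1,\ 3|1,\ 1|2$. They give $\g(3,3)$, $\el(5;3)$,
$\g(6,6)$, $\g(4,3)$, $\g(8,3)$, $\g(3,6)$.

\medskip
\textit{Step 5. The singular vertex is the last one.}
Let $c$ be its label and $s$ its edge label. If $c^2s=1$ or $c=-s\in R_3$, then $D$
is in the row $B$ or $B'$. Otherwise $D$ ends with $P_1$ or $P_2$ for every ordering
of $I$ with the same last letter. So $I$ is pure. Apply the reflection at $d$.

In the case of $P_2$, the diagram $\sub{12,23,34}$ of the last four vertices is now
$\eta\ed{\eta^{-1}}\eta^{-3}\ed{\eta^4}\eta^{-4}$, contrary to
Lemma~\ref{l-low}(f). In the case of $P_1$ and $d\ge5$, the diagram
$\sub{1,23,34,45}$ of the last five vertices is
\[
(-\zeta)\edg(-\zeta)\ed{-\zeta^{-1}}\zeta\edg\bu .
\]
It belongs to $K(3,1|1;-\zeta,\zeta^{-1})$, which was excluded in Step 4.1. Hence
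$d=4$, and $D$ is in the row $\ufo(5)$.
\end{proof}

\appendix

\section{Cartan roots for the exceptional rows}
\label{a-roots}

Subdiagrams of arithmetic diagrams are arithmetic. The first entries of the rows
show that $\ufo(1)$ is contained in $\ufo(2)$, that $\g(4,3)$ is contained in
$\g(8,3)$, that $\g(3,3)$ and $\el(5;3)$ are contained in $\g(6,6)$, and that
$\g(2,6)$ and $\g(4,6)$ are contained in $\g(8,6)$. Ten rows remain. For each of
them the table below gives a path, numbered from the left, and $d$ Cartan roots.

The roots $\al_i$ are Cartan vertices of the path itself. The root
$\gamma_j=\al_{j-1}+2\al_j+\al_{j+1}$ appears after the reflections at $j$ and
$j-1$. Wherever it is used, the vertices $j-1,j,j+1$ form a path
$a\edg\bu\edg c$, and the edges leaving this path have the label
$ac=Q(\gamma_j)^{-1}$. Hence $\gamma_j$ is a Cartan root. The form $\gamma_j^\vee$
is $1$ on $\al_j$, it is $-1$ on $\al_{j\pm2}$, and it vanishes on the other
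$\al_i$.

Every other root $\beta$ is followed by the reflections leading to a base in which
it is a Cartan vertex, and by the values of $\beta^\vee$ on $\al_1,\dots,\al_d$.
The last column is the type of the resulting Cartan matrix.

{\small
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{4pt}
\begin{longtable}{l|l|l|l}
row & path & Cartan roots & type\\ \hline\hline
\endhead
$F(4)$ & $q^2\ed{q^{-2}}q\edg\bu\edg q^{-3}$
 & $\al_1,\al_2,\al_4,\gamma_3$ & $B_3\times A_1$\\ \hline
$\wk(4)$ & $q\edg\bu\ed{-1}\bu\edg r$
 & $\al_1,\al_4,\gamma_2,\gamma_3$ & $A_2\times A_2$\\ \hline
$\ufo(5)$ & $q\ed{q^{-1}}\zeta\edg\bu\edg q$
 & $\al_1,\al_4,\gamma_3$ & $A_4$\\
 & & $\al_1+3\al_2+\al_3$;\ $2,1$;\ $(-1,1,0,-1)$ & \\ \hline
$\ufo(6)$ & $\bu\ed{q^{-1}}\bu\ed{-1}\bu\edg q$
 & $\al_4,\gamma_3$ & $G_2\times G_2$\\
 & & $\al_1+\al_2$;\ $1$;\ $(1,1,-2,0)$ & \\
 & & $\al_1+\al_2+\al_3$;\ $3,1$;\ $(1,-1,2,-3)$ & \\ \hline
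$\ufo(2)$ & $q\edg q\edg q\edg\bu\ed{-1}\bu\edg q$
 & $\al_1,\al_2,\al_3,\al_6,\gamma_4,\gamma_5$ & $E_6$\\ \hline
$\el(5;5)$ & $q^2\edg q^2\edg\bu\edg q\ed{q^{-2}}q^2$
 & $\al_1,\al_2,\al_4,\al_5,\gamma_3$ & $B_5$\\ \hline
$\g(3,6)$ & $\bu\ed{\zeta^{-1}}\bu\ed{\zeta}(-\zeta)\ed{\zeta}\bu$
 & $\al_3$ & $B_4$\\
 & & $\al_1+\al_2$;\ $1$;\ $(1,1,-1,0)$ & \\
 & & $\al_2+\al_3$;\ $2$;\ $(-2,2,0,-1)$ & \\
 & & $\al_3+\al_4$;\ $4$;\ $(0,-1,0,2)$ & \\ \hline
$\g(8,3)$ & $\zeta\edg\zeta\edg\bu\ed{\zeta}(-\zeta)\ed{\zeta}\bu$
 & $\al_1,\al_2,\al_4$ & $F_4\times A_1$\\
 & & $\al_3+\al_4$;\ $3$;\ $(0,-2,2,0,-1)$ & \\
 & & $\al_4+\al_5$;\ $5$;\ $(0,0,-1,0,2)$ & \\ \hline
$\g(6,6)$ & $\bu\edg\zeta\edg\zeta\edg\bu\edg\zeta\edg\zeta$
 & $\al_2,\al_3,\al_5,\al_6,\gamma_4$ & $B_6$\\
 & & $\al_1+\dots+\al_4$;\ $1,2,3$;\ $(1,0,0,1,-2,0)$ & \\ \hline
$\g(8,6)$ & $\zeta\edg\zeta\edg\zeta\edg\zeta\edg\bu\edg\zeta\edg\zeta$
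 & $\al_1,\dots,\al_4,\al_6,\al_7,\gamma_5$ & $E_7$\\ \hline
\end{longtable}}

\section{The Weyl equivalence classes in rank $d\ge4$}
\label{a-table}

Chains, arms and the families $K$, $S$, $T$ are defined in Section~\ref{s-arms}.
All orderings of the letters are included. In $a\tri{r}{s}b$ the vertices $a$ and
$b$ are joined to an additional vertex $\bu$ by edges with labels $r$ and $s$,
respectively, and to each other by an edge with label $(rs)^{-1}$. The symbol
$q^{(n)}$ stands for $q\edg\cdots\edg q$ with $n$ vertices.

The exceptional rows are named as in \cite{AA}. The last column gives the
corresponding rows in the tables of \cite{H4} for rank four (I) and for higher rank
(II).

{\small
\renewcommand{\arraystretch}{1.5}
\setlength{\tabcolsep}{4pt}
\begin{longtable}{>{\raggedright\arraybackslash}p{1.3cm}|>{\raggedright\arraybackslash}p{8.9cm}|>{\raggedright\arraybackslash}p{2.7cm}|>{\raggedright\arraybackslash}p{2.2cm}}
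row & diagrams & parameters & in \cite{H4}\\ \hline\hline
\endhead
$A$ & the chains of type $m|m'$ with parameter $q$
 & $q\ne1$,\newline $m+m'=d+1$ & I 1, 6, 10\newline II 1, 2\\ \hline
$B$ & a vertex with initial label $c$ and one arm of type $m|m'$ with parameter $c^2$
 & $c^2\ne1$,\newline $m+m'=d$ & I 2, 7, 11\newline II 3, 4\\ \hline
$B'$ & a vertex with initial label $\zeta$ and one arm of type $m|m'$ with parameter
 $-\zeta^{-1}$
 & $\zeta\in R_3$,\newline $m+m'=d$ & I 15, 16, 19\newline II 5, 6\\ \hline
$CD$ & a chain of type $m|m'$ with parameter $q$, and one more vertex $d$. If the
 last letter is odd, $d$ has label $q^{-2}$ and is joined to $d-1$ by $q^2$. If it is
 even, $d$ has the same label and the same edge to $d-2$ as $d-1$ has, and
 $b_{d-1,d}=p_{d-1}/q$.
 & $q\ne1$,\newline $m+m'=d$ & I 3, 5, 8, 12, 13\newline II 7--10\\ \hline
$E$ & $S(d-3,3,2;q)$ & $q\ne1$,\newline $d=6,7,8$ & II 16, 20, 22\\ \hline
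$F_4$ & $q^2\edg q^2\ed{q^{-2}}q\edg q$ & $q^2\ne1$ & I 4\\ \hline
$F(4)$ & $K(3,1|1;q^2,q^{-1})$,\quad $K(3,2;q^2,q^{-3})$,\newline
 $q^2\edg\bu\tri{q^2}{q^{-1}}q$,\quad $q^2\edg\bu\tri{q^2}{q^{-3}}\bu$,\newline
 $q^2\ed{q^{-2}}q\edg\bu\edg q^{-3}$
 & $q^2,q^3\ne1$ & I 9\\ \hline
$\wk(4)$ & $K(3,2;q,r)$,\quad $K(3,2;r,q)$,\newline
 $q\edg\bu\tri{q}{r}\bu$,\quad $r\edg\bu\tri{r}{q}\bu$,\newline
 $q\edg\bu\ed{-1}\bu\edg r$
 & $q^2\ne1$,\newline $r=-q^{-1}$ & I 14\\ \hline
$\ufo(5)$ & $q\edg q\edg q\ed{q^{-1}}\zeta$,\quad $q\edg q\edg\bu\ed{-1}\zeta$,\newline
 $q\edg\bu\tri{q}{-1}\zeta$,\quad $q\edg\bu\tri{q}{q}\bu$,\newline
 $q\ed{q^{-1}}\zeta\edg\bu\edg q$,\quad $K(3,2;q,q)$
 & $\zeta\in R_3$,\newline $q=-\zeta$ & I 17\\ \hline
$\ufo(6)$ & $K(2|1,2;q,q)$,\quad $q\edg\bu\tri{-1}{q}q^{-1}$,\newline
 $\bu\edg q^{-1}\tri{q}{q}\bu$,\quad $\bu\ed{q^{-1}}\bu\tri{q}{q}\bu$,\newline
 $\bu\edg q^{-1}\ed{-1}\bu\edg q$,\quad $\bu\ed{q^{-1}}\bu\ed{-1}\bu\edg q$
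 & $q\in R_4$ & I 22\\ \hline
$\ufo(1)$,\newline $\ufo(2)$ & $K(d-1,2;q,q)$,\quad $S((d-4)|1,3,2;q)$,\newline
 $q^{(d-3)}\edg\bu\tri{q}{q}\bu$,\quad $q^{(d-3)}\edg\bu\ed{-1}\bu\edg q$,\newline
 $q^{(d-4)}\edg\bu\tri{q}{-1}\bu\edg q$
 & $q\in R_4$,\newline $d=5,6$ & II 14, 19\\ \hline
$\el(5;5)$ & $K(4,1|1;q^2,q^{-1})$,\quad $S(1|1,3,2;q^2)$,\newline
 $q^2\edg q^2\edg\bu\tri{q^2}{q^{-1}}q$,\quad $q^2\edg\bu\tri{q^2}{q}\bu\edg q^2$,\newline
 $q^2\edg q^2\edg\bu\edg q\ed{q^{-2}}q^2$
 & $q\in R_5$ & II 15\\ \hline
$\g(3,3)$ & $K(3,1|1)$,\ \ $T(2,1,0|1)$,\ \ $S(1|1,1|1,2)$
 & $\zeta\in R_3$ & I 18\\ \hline
$\g(4,3)$ & $K(2|1,1|1)$,\ \ $T(1|1,1,0|1)$,\ \ $S(0|2,1|1,2)$
 & $\zeta\in R_3$ & I 20\\ \hline
$\g(3,6)$ & $K(1|2,1|1)$,\ \ $T(0|2,1,0|1)$
 & $\zeta\in R_3$ & I 21\\ \hline
$\g(2,6)$ & $K(3,3)$,\ \ $T(2,2,1)$,\ \ $S(1|1,3,2)$
 & $\zeta\in R_3$ & II 11\\ \hline
$\el(5;3)$ & $K(4,1|1)$,\ \ $T(3,1,0|1)$,\ \ $S(2|1,1|1,2)$,\newline
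 $T(1|1,2,1)$,\ \ $K(2|1,3)$,\ \ $S(0|2,3,2)$
 & $\zeta\in R_3$ & II 12\\ \hline
$\g(8,3)$ & $K(3|1,1|1)$,\ \ $T(2|1,1,0|1)$,\ \ $S(1|2,1|1,2)$,\newline
 $T(0|2,2,1)$,\ \ $K(1|2,3)$
 & $\zeta\in R_3$ & II 13\\ \hline
$\g(4,6)$ & $K(4,3)$,\ \ $T(3,2,1)$,\ \ $S(2|1,3,2)$,\ \ $S(1|1,4,2)$
 & $\zeta\in R_3$ & II 17\\ \hline
$\g(6,6)$ & $K(5,1|1)$,\ \ $T(4,1,0|1)$,\ \ $S(3|1,1|1,2)$,\newline
 $T(2|1,2,1)$,\ \ $K(3|1,3)$,\ \ $S(1|2,3,2)$
 & $\zeta\in R_3$ & II 18\\ \hline
$\g(8,6)$ & $K(5,3)$,\ \ $T(4,2,1)$,\ \ $S(3|1,3,2)$,\ \ $S(1|1,5,2)$
 & $\zeta\in R_3$ & II 21\\ \hline
\end{longtable}}

\end{document}
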